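\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\oo}{\mathrm{o}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\title{\Large A Short Proof of the Conditional Upper Bound for Large Deviations of the Riemann Zeta Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Arguin, Bailey and Roberts: on the Riemann Hypothesis, if $k>0$ and $V\sim k\log\log T$, then
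$$
\frac1T\meas\Big\{t\in[T,2T]:\log|\zeta(1/2+\ii t)|>V\Big\}\leq C_k\frac{e^{-V^2/\log\log T}}{\sqrt{\log\log T}}.
$$
Here $C_k=\exp(e^{ck})$ for $k\geq1$, and $C_k=c/k$ for $k<1$, which is the correct order as $k\to0$.
The proof telescopes Soundararajan's majorant for $\log|\zeta|$ over its length and controls all the increments with one Laplace transform.
It needs neither barrier estimates nor Gaussian comparison.
\end{abstract}

\section{Introduction}

\subsection{Main Result}
Let $\zeta(s)$ be the meromorphic continuation of the series $\sum_{n\geq1}n^{-s}$, $\re s>1$.
The Riemann Hypothesis (RH) places all of its non-real zeros on the line $\re s=1/2$.
On that line, at height about $T$, Selberg's Central Limit Theorem says that $\log|\zeta|$ is approximately Gaussian with mean $0$ and variance $\frac12\log\log T$.
Arguin, Bailey and Roberts \cite[Theorem 1.1]{ArgBaiRob26} showed on RH that the Gaussian tail remains an upper bound, up to a constant, for deviations as large as any fixed multiple of the variance.
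The purpose of this paper is to give a simpler proof of their theorem.

\begin{thm}\label{thm: main}
Assume RH. Let $k>0$ and $V=V(T)\sim k\log\log T$. Then, for all sufficiently large $T$,
\begin{equation}\label{eqn: main}
\frac1T\meas\Big\{t\in[T,2T]:\log|\zeta(1/2+\ii t)|>V\Big\}\leq C_k\frac{e^{-V^2/\log\log T}}{\sqrt{\log\log T}},
\end{equation}
where $C_k=\exp(e^{ck})$ for $k\geq1$, $C_k=c/k$ for $k<1$, and $c>0$ is an absolute constant.
\end{thm}

In \cite{ArgBaiRob26} the constant is written as $\exp(e^{ck})$ for all $k>0$, and the proof is carried out for $k\geq2$.
Theorem \ref{thm: main} gives a constant of that form on any fixed range $k\geq k_0>0$, after enlarging $c$.
The form has to change near $0$: Proposition \ref{prop: small k} shows that every admissible $C_k$ grows at least like $1/k$ as $k\to0$.
The proof also gives a bound valid for all $V$ at once, see \eqref{eqn: uniform}.

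For $0<k<2$, Arguin and Bailey \cite{ArgBai23} obtained a bound of the order of \eqref{eqn: main} without RH.
Arguin and Creighton \cite{ArgCre26} proved a lower bound of the same order for every $k>0$.
More recently, Hagen and Heap \cite{HagHea26} established the Gaussian asymptotic for $V=\oo(\log\log T)$, as conjectured by Radziwi\l\l{} \cite{Rad11}, and Hughes \cite{Hug26} determined the order of the corresponding tails for the arguments of Dirichlet $L$-functions.

Values $V\sim k\log\log T$ govern the $2k$-th moment of $|\zeta|$.
On RH, Soundararajan \cite{Sou09} bounded this moment by $(\log T)^{k^2+\oo(1)}$, and Harper \cite{Har13} removed the $\oo(1)$.
Neither moment bound is used here. As in \cite{ArgBaiRob26}, Harper's is a consequence.

\begin{cor}\label{cor: moments}
Assume RH. There is an absolute constant $c'$ such that, for $k>0$ and all sufficiently large $T$,
$$
\frac1T\int_T^{2T}|\zeta(1/2+\ii t)|^{2k}\,\rd t\leq\exp\big(e^{c'(1+k)}\big)(\log T)^{k^2}.
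$$
\end{cor}

The proof of Theorem \ref{thm: main} takes three facts from the literature: Mertens's estimates, the mean-value theorem of Montgomery and Vaughan, and the following inequality.
It is the case $\lambda=1$ of the main Proposition of \cite{Sou09}, and it is the only step of the proof that requires RH.

\begin{prop}[\cite{Sou09}]\label{prop: Sound}
Assume RH, and put $w(y)=e^{-y}\max(1-y,0)$. For large $T$, $t\in[T,2T]$ and $2\leq x\leq T^2$,
$$
\log|\zeta(1/2+\ii t)|\leq\re\sum_{2\leq n\leq x}\frac{\Lambda(n)}{n^{1/2+\ii t}\log n}\,w\Big(\frac{\log n}{\log x}\Big)+\frac{\log T}{\log x}+\OO\Big(\frac1{\log x}\Big).
$$
\end{prop}

\subsection{The Telescoping Scheme}
Let $\tau$ be uniform on $[T,2T]$, and write $\PP$ and $\E$ for probability and expectation with respect to $\tau$. Set
$$
L=\log\log T,\qquad X(p)=p^{-\ii\tau},\qquad H=\{\log|\zeta(1/2+\ii\tau)|>V\}.
$$
For every integer $j\geq0$, let $T_j=T^{1/8^j}$ and $w_j(n)=w(\log n/\log T_j)$, and define
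\begin{equation}\label{eqn: S}
S_j=\re\sum_{p\leq T}\Big(\frac{w_j(p)X(p)}{\sqrt p}+\frac{w_j(p^2)X(p)^2}{2p}\Big),\qquad Y_j=S_j-S_{j+1}.
\end{equation}
The sums get shorter as $j$ grows, and they vanish once $T_j\leq2$.
Hence $S_j=\sum_{\ell\geq j}Y_\ell$, with finitely many nonzero terms.
On RH there is an absolute constant $A_0$ such that
\begin{equation}\label{eqn: majorant}
\log|\zeta(1/2+\ii\tau)|\leq S_j+A_08^j\qquad\text{for all }j\geq0.
\end{equation}
This is Proposition \ref{prop: Sound} with $x=\max(T_j,2)$, since cubes and higher powers of primes contribute $\OO(1)$.

We will use \eqref{eqn: majorant} at the smallest $j$, above a fixed threshold, for which the event
$$
G_j=\{|Y_\ell|\leq5^\ell\text{ for all }\ell\geq j\}
$$
occurs. These events increase with $j$, and $G_j$ is the whole space for large $j$.
Only one estimate is needed, and it is unconditional.

\begin{prop}\label{prop: local}
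Let $\kappa>0$ and $v\in\R$. For all integers $j\geq30(1+\kappa)$ and $0\leq q\leq8^{j-2}$,
$$
\E\Big[Y_{j-1}^{2q}\,\1\big(G_j\cap\{S_j\in[v,v+1]\}\big)\Big]\leq e^{\OO(8^j)}\cdot\frac{(2q)!}{2^{2qj}}\cdot\frac{e^{\kappa^2L-2\kappa v}}{\sqrt L},
$$
with an absolute implied constant.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm: main}]
For now let $\kappa>0$ and $V\in\R$ be arbitrary, and put $M=e^{\kappa^2L-2\kappa V}/(\kappa\sqrt L)$.
On $H$ we have $S_j>V-A_08^j$ by \eqref{eqn: majorant}.
Sum Proposition \ref{prop: local} over $v=V-A_08^j+n$, $n\geq0$, using $\sum_{n\geq0}e^{-2\kappa n}\leq(1+\kappa)/\kappa$.
For $j$ and $q$ as in the proposition, this gives
\begin{equation}\label{eqn: summed}
\E\big[Y_{j-1}^{2q}\,\1(H\cap G_j)\big]\leq e^{A(1+\kappa)8^j}\,\frac{(2q)!}{2^{2qj}}\,M,
\end{equation}
where $A\geq1$ is absolute. Let $J=\lceil8^4A(1+\kappa)\rceil$.

For $j>J$ we take $q=8^{j-2}$, so that
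$$
\frac{(2q)!}{(2^j5^{j-1})^{2q}}\leq\Big(\frac{10q}{10^j}\Big)^{2q}\leq\Big(\frac45\Big)^{2qj}\leq e^{-j8^{j-3}}.
$$
Since $|Y_{j-1}|>5^{j-1}$ on $G_j\setminus G_{j-1}$, Markov's inequality and \eqref{eqn: summed} give
$$
\PP\big(H\cap(G_j\setminus G_{j-1})\big)\leq e^{A(1+\kappa)8^j-j8^{j-3}}M\leq e^{-8^j}M.
$$
For $j=J$ we take $q=0$ and get $\PP(H\cap G_J)\leq e^{A(1+\kappa)8^J}M$.
Adding these bounds, we find an absolute constant $c_0$ such that
\begin{equation}\label{eqn: uniform}
\PP(H)\leq\frac{\exp(e^{c_0(1+\kappa)})}{\kappa}\cdot\frac{e^{\kappa^2L-2\kappa V}}{\sqrt L}\qquad\text{for all }\kappa>0,\ V\in\R.
\end{equation}
If $V\sim kL$, choose $\kappa=V/L$, which lies in $[k/2,2k]$ for large $T$.
The second factor becomes $e^{-V^2/L}/\sqrt L$.
The first is at most $2\exp(e^{3c_0k})$ if $k\geq1$, and at most $2\exp(e^{3c_0})/k$ if $k<1$.
\end{proof}

Several of the ideas are borrowed.
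Stopping at the first large increment, and paying for it with a high moment, is Harper's strategy \cite{Har13}.
Truncating exponentials on a good event goes back to \cite{Rad11,Har13,RadSou15}.
Detecting a unit window with a short polynomial comes from Arguin, Bourgade and Radziwi\l\l{} \cite{ArgBouRad20}.
The form used in Section \ref{sect: majorant}, a squared Fourier integral of truncated exponentials, is that of Hagen and Heap \cite[Lemmas 2 and 3]{HagHea26}, as is the way it produces the factor $1/\sqrt L$.

The simplification lies in the choice of increments, which we have not seen used for this problem.
The arguments of \cite{Har13,ArgBaiRob26} cut the primes into disjoint blocks in order to have independence.
Because the weight in Proposition \ref{prop: Sound} depends on $x$, they must then follow a different walk for each length.
In \cite{Hug26} there is one reference walk, together with correction polynomials and an analysis of its exit times.
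Here the increments are the differences of the majorants themselves, so there is one sequence and nothing to correct.
They are not independent, even for independent phases $X(p)$, but a bound on their joint Laplace transform (Lemma \ref{lem: Laplace}) is all that is required.
The same bound covers the small primes and the squares of primes.
The a priori bound, the two barrier estimates, the discretization of the paths, and the one-point and two-point Gaussian comparisons of \cite{ArgBaiRob26} are no longer needed.

\bigskip
\noindent\textbf{Notation}.
Throughout, $T$ exceeds a large absolute constant and $p$ denotes a prime.
The constants implied by $\OO$ and $\ll$ are absolute. In particular, they do not depend on $\kappa$, $v$, $j$ or $q$.

\section{Proof of Proposition \ref{prop: local}}
We bound the indicator function by the square of a short polynomial, and then estimate its mean with independent phases in place of the $p^{-\ii\tau}$.

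\subsection{Polynomial Majorant}\label{sect: majorant}
Let $e_\ell(x)=\sum_{0\leq n\leq6^\ell}x^n/n!$, and define
$$
\mathcal D=\int_0^1e^{-zv}\prod_{\ell\geq j}e_\ell(zY_\ell)\,\rd\xi,\qquad z=\kappa+\ii\xi.
$$
All but finitely many factors equal $1$, so $\mathcal D$ is a polynomial in the $Y_\ell$.

\begin{lem}\label{lem: D}
On the event $G_j\cap\{S_j\in[v,v+1]\}$ we have $|\mathcal D|\geq1/4$.
\end{lem}

\begin{proof}
For any complex $x$,
$$
|e^{-x}e_\ell(x)-1|\leq e^{|x|}\,2^{-6^\ell}\sum_{n>6^\ell}\frac{|2x|^n}{n!}\leq2^{-6^\ell}e^{3|x|}.
$$
For $\ell\geq j$ we have $(6/5)^\ell\geq\ell\geq30(1+\kappa)$. On $G_j$ it follows that $|zY_\ell|\leq(1+\kappa)5^\ell\leq6^\ell/30$, so the bound above is at most $e^{-6^\ell/2}$ at $x=zY_\ell$.
Hence $\prod_{\ell\geq j}e_\ell(zY_\ell)=e^{zS_j}(1+\eta(\xi))$ with $|\eta(\xi)|\leq1/4$.
With $s=S_j-v\in[0,1]$, we get
\[
\re\mathcal D=e^{\kappa s}\re\int_0^1e^{\ii\xi s}(1+\eta(\xi))\,\rd\xi\geq\cos1-\frac14\geq\frac14.\qedhere
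\]
\end{proof}

Each $Y_\ell$ is a linear combination of the $n^{\pm\ii\tau}$ with $n\leq T_\ell$.
Thus $Y_{j-1}^q\mathcal D$ is a linear combination of the $(a/b)^{-\ii\tau}$ with positive integers
$$
a,b\leq T_{j-1}^q\prod_{\ell\geq j}T_\ell^{6^\ell}\leq T^{1/8+4(3/4)^j}\leq\sqrt T.
$$
Let $\E^*$ denote expectation in the Steinhaus model, where the $X(p)$ in \eqref{eqn: S} are independent and uniform on the unit circle.
By Lemma \ref{lem: D} and the mean-value theorem (Lemma \ref{lem: MV}),
\begin{equation}\label{eqn: transfer}
\E\Big[Y_{j-1}^{2q}\,\1\big(G_j\cap\{S_j\in[v,v+1]\}\big)\Big]\leq16\,\E\big[|Y_{j-1}^q\mathcal D|^2\big]\ll\E^*\big[Y_{j-1}^{2q}|\mathcal D|^2\big].
\end{equation}

\subsection{Mean Square}
Write $z=\kappa+\ii\xi$, $z'=\kappa-\ii\xi'$, $u=z+z'$ and $f_\ell(y)=e_\ell(zy)e_\ell(z'y)$. Then
\begin{equation}\label{eqn: square}
|\mathcal D|^2=\int_0^1\!\!\int_0^1e^{-uv}\prod_{\ell\geq j}f_\ell(Y_\ell)\,\rd\xi\,\rd\xi'.
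\end{equation}
Replacing the factors $f_\ell(Y_\ell)$ by $e^{uY_\ell}$ one at a time gives the finite identity
\begin{equation}\label{eqn: telescope}
\prod_{\ell\geq j}f_\ell(Y_\ell)=e^{uS_j}+\sum_{m\geq j}e^{uS_{m+1}}\big(f_m(Y_m)-e^{uY_m}\big)\prod_{j\leq\ell<m}f_\ell(Y_\ell).
\end{equation}

Put $B=2^j$, so that $|z|+|z'|\leq B/2$.
Both $f_\ell(y)$ and $e^{uy}-f_\ell(y)$ are subseries of $\sum_{r,s\geq0}(zy)^r(z'y)^s/(r!\,s!)$.
By the binomial theorem, the coefficient of $(By)^n/n!$ in either of them has modulus at most $2^{-n}$. In the second, it vanishes for $n\leq6^\ell$.
The moduli of these coefficients therefore sum to at most $2$ for $f_\ell(y)$, and to at most $2^{-6^\ell}$ for $e^{uy}-f_\ell(y)$.

Now multiply \eqref{eqn: telescope} by $(BY_{j-1})^{2q}/(2q)!$, insert these expansions, and apply Lemma \ref{lem: Laplace} to each term.
The series converge uniformly, since the $Y_\ell$ are bounded for fixed $T$. We obtain
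$$
\Big|\E^*\Big[\frac{(BY_{j-1})^{2q}}{(2q)!}\prod_{\ell\geq j}f_\ell(Y_\ell)\Big]\Big|
\leq e^{\frac L4\re(u^2)+\OO(8^j)}\Big(1+\sum_{m\geq j}2^{-6^m}\,2^{m-j}\,e^{\OO(4^jm)}\Big).
$$
The sum over $m$ is $\OO(1)$, because $4^jm\leq4^mm$ and $4^mm/6^m\to0$.
Moreover $\frac14\re(u^2)=\kappa^2-\frac14(\xi-\xi')^2$ and $|e^{-uv}|=e^{-2\kappa v}$. So \eqref{eqn: square} gives
$$
\E^*\big[Y_{j-1}^{2q}|\mathcal D|^2\big]\leq e^{\OO(8^j)}\,\frac{(2q)!}{2^{2qj}}\,e^{\kappa^2L-2\kappa v}\int_0^1\!\!\int_0^1e^{-L(\xi-\xi')^2/4}\,\rd\xi\,\rd\xi'.
$$
The double integral is at most $2\sqrt{\pi/L}$. Together with \eqref{eqn: transfer}, this proves Proposition \ref{prop: local}.\qed

\section{Applications to Moments}
This section is not needed for Theorem \ref{thm: main}. We first integrate \eqref{eqn: uniform} to recover Harper's bound.

\begin{proof}[Proof of Corollary \ref{cor: moments}]
By Fubini's theorem, with the substitution $V=kL+y$,
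\begin{equation}\label{eqn: moment}
\frac{\E\big[|\zeta(1/2+\ii\tau)|^{2k}\big]}{(\log T)^{k^2}}=\int_\R2k\,e^{k^2L+2ky}\,\PP\big(\log|\zeta(1/2+\ii\tau)|>kL+y\big)\,\rd y.
\end{equation}
Apply \eqref{eqn: uniform} with $\kappa=k+\delta$, where $\delta=\sgn(y)\min(|y|/L,k/2)$.
The exponents involving $L$ and $y$ add up to $\delta^2L-2\delta y\leq-\delta y$, so the integrand is at most
\begin{equation}\label{eqn: integrand}
4\exp\big(e^{c_0(1+2k)}\big)\cdot\frac{e^{-y^2/L}+e^{-k|y|/2}}{\sqrt L}.
\end{equation}
The last fraction has integral $\sqrt\pi+4/(k\sqrt L)$, which is less than $2$ for large $T$.
\end{proof}

Comparison with a lower bound for the moments shows that the factor $1/k$ in Theorem \ref{thm: main} cannot be removed.

\begin{prop}\label{prop: small k}
Assume RH. Let $C_k$, $k>0$, be any constants such that \eqref{eqn: main} holds for large $T$ whenever $V\sim k\log\log T$. Then $\liminf_{k\to0}kC_k\geq1/(2\sqrt\pi)$.
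\end{prop}

\begin{proof}
Fix $k$. For large $T$, the bound \eqref{eqn: main} holds for all $V$ with $|V-kL|\leq L^{2/3}$, since otherwise we could select a function $V(T)\sim kL$ violating it for arbitrarily large $T$.
The range $|y|\leq L^{2/3}$ thus contributes at most $2\sqrt\pi\,kC_k$ to \eqref{eqn: moment}, and the rest contributes $\oo(1)$ by \eqref{eqn: integrand}.
Summing over dyadic intervals gives
$$
\frac1T\int_1^T|\zeta(1/2+\ii t)|^{2k}\,\rd t\leq\big(2\sqrt\pi\,kC_k+\oo(1)\big)(\log T)^{k^2}.
$$
Conrey and Ghosh \cite{ConGho84} proved on RH that, for every fixed $k>0$, the left-hand side is at least
$$
\Big(\frac{a_k}{\Gamma(1+k^2)}+\oo(1)\Big)(\log T)^{k^2},\qquad a_k=\prod_p\Big(1-\frac1p\Big)^{k^2}\sum_{m\geq0}\binom{k+m-1}{m}^2p^{-m}.
$$
For $k\leq1$ each Euler factor is $1+\OO(k^2/p^2)$. Hence $a_k/\Gamma(1+k^2)\to1$ as $k\to0$.
\end{proof}

\appendix
\section*{Appendix}
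\section{Moments in the Steinhaus Model}
The first lemma is the standard passage from $\tau$ to independent phases.
We extend $X$ completely multiplicatively to the positive rationals.

\begin{lem}\label{lem: MV}
Let $F=\sum_r\gamma_rX(r)$, where $\gamma_r\in\mathbb C$ and $r$ runs over the distinct rationals $a/b$ with integers $1\leq a,b\leq\sqrt T$. Then $\E[|F|^2]\ll\E^*[|F|^2]$.
\end{lem}

\begin{proof}
The theorem of Montgomery and Vaughan \cite{MonVau74} states that, for real frequencies $\lambda_r$ at mutual distance at least $\delta$,
$$
\int_T^{2T}\Big|\sum_r\gamma_re^{-\ii\lambda_rt}\Big|^2\rd t=\big(T+\OO(\delta^{-1})\big)\sum_r|\gamma_r|^2.
$$
For $\lambda_r=\log r$ we may take $\delta=1/T$, because the quotient of two of our rationals is a quotient of distinct positive integers not exceeding $T$.
Finally, $\sum_r|\gamma_r|^2=\E^*[|F|^2]$, since the $X(r)$ are orthonormal in the model.
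\end{proof}

The second lemma takes the place of independence of the increments.

\begin{lem}\label{lem: Laplace}
Let $B\geq1$ and let $u\in\mathbb C$ with $|u|\leq B$. For all integers $m\geq1$ and $n_0,\dots,n_{m-1}\geq0$,
$$
\Big|\E^*\Big[e^{uS_m}\prod_{0\leq\ell<m}\frac{(BY_\ell)^{n_\ell}}{n_\ell!}\Big]\Big|\leq\exp\Big(\frac L4\re(u^2)+\OO(B^2m+B^3)\Big).
$$
\end{lem}

\begin{proof}
Consider the entire function $\Phi(u_0,\dots,u_{m-1})=\E^*[\exp(uS_m+\sum_{\ell<m}u_\ell Y_\ell)]$.
By Cauchy's inequalities for its Taylor coefficients, it suffices to prove the stated bound for $|\Phi|$ on the polydisc $|u_\ell|\leq B$.
Independence of the $X(p)$ gives
$$
\Phi=\prod_{p\leq T}\frac1{2\pi}\int_0^{2\pi}\exp\Big(\frac{g(p)}{\sqrt p}\cos\theta+\frac{g(p^2)}{2p}\cos2\theta\Big)\rd\theta,
\qquad g=uw_m+\sum_{\ell<m}u_\ell(w_\ell-w_{\ell+1}).
$$
Since $1\geq w_0\geq w_1\geq\dots\geq0$, we have $|g|\leq B$ and $|g-u|\leq2B(1-w_m)$.

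Put $\rho=B/\sqrt p$. The coefficients of $\cos\theta$ and $\cos2\theta$ have modulus at most $\rho$ and $\rho^2$ respectively.
If $\rho\leq1$, Taylor expansion shows that the factor at $p$ is $1+g(p)^2/(4p)+\OO(\rho^3)$.
If $\rho>1$, its modulus is at most $e^{2\rho^3}$, and $|g(p)|^2/p\leq\rho^3$.
In both cases the modulus is at most $\exp\big(\re(g(p)^2)/(4p)+\OO(\rho^3)\big)$.
As $\sum_pp^{-3/2}$ converges and $|g^2-u^2|\leq4B^2(1-w_m)$, we get
$$
|\Phi|\leq\exp\Big(\frac{\re(u^2)}4\sum_{p\leq T}\frac1p+B^2\sum_{p\leq T}\frac{1-w_m(p)}p+\OO(B^3)\Big).
$$
By Mertens's estimates the first sum is $L+\OO(1)$.
For the second, let $x=\max(T_m,2)$. Since $1-w(y)\leq\min(1,2y)$, the same estimates bound it by
\[
\frac2{\log x}\sum_{p\leq x}\frac{\log p}p+\sum_{x<p\leq T}\frac1p\leq\log\frac{\log T}{\log x}+\OO(1)\ll m.\qedhere
\]
\end{proof}

\end{document}
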